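\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{{\rm lk}}
\newcommand{\SE}{{\rm SE}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Conway-Gordon type formulae for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Simon invariants of Kuratowski minors determine all linking numbers in a spatial embedding of an internally $4$-connected nonplanar graph. It follows that every such graph satisfies a Conway-Gordon type inequality, in which a weighted sum of the second coefficients $a_2$ of the Conway polynomial bounds the squares of all linking numbers. As applications, we characterize the graphs having a weighted sum of $a_2$ that is always positive, we find a sum that never vanishes for every graph whose intrinsic knottedness is detected by Foisy's $D_4$ criterion, and we give an algorithm deciding whether every embedding of a given graph contains a knot with $a_2\neq0$.
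\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and all embeddings are piecewise linear. For a graph $G$, let $\SE(G)$ be the set of its embeddings into the $3$-sphere, $\Gamma(G)$ the set of its cycles, and $\Gamma^{(2)}(G)$ the set of pairs of disjoint cycles. An embedding is {\it knotless} if it maps every cycle to a trivial knot, and $G$ is {\it intrinsically knotted} if it has no knotless embedding. A {\it weight} on $G$ is a map $\omega:\Gamma(G)\to\Z$. For $f\in\SE(G)$ we put
\[
\alpha_\omega(f)=\sum_{\gamma\in\Gamma(G)}\omega(\gamma)\,a_2(f(\gamma)),
\]
where $a_2$ is the second coefficient of the Conway polynomial. The following two results each prove intrinsic knottedness by means of a single weight.

\begin{Theorem}\label{known}
\begin{enumerate}
\item {\rm (Conway-Gordon \cite{CG})} There is a weight $\omega$ on $K_7$ such that $\alpha_\omega(f)$ is odd for every $f\in\SE(K_7)$.
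\item {\rm (Hashimoto-Nikkuni \cite{HN})} There are a weight $\omega$ on $K_{3,3,1,1}$ and integers $n_\lambda\in\{0,1,2\}$ such that for every $f\in\SE(K_{3,3,1,1})$,
\[
4\alpha_\omega(f)=\sum_{\lambda\in\Gamma^{(2)}(K_{3,3,1,1})}n_\lambda\,\lk(f(\lambda))^2-18\ \ge\ 4 .
\]
\end{enumerate}
\end{Theorem}

Formulae relating $a_2$ to linking numbers are also known for complete graphs \cite{N09,MoN} and for the Petersen family \cite{OD,NT}, and they pass to graphs obtained by $\triangle Y$-exchanges \cite{NT,HN}. Each was found by a calculation special to the graph at hand.

Most of the known intrinsically knotted graphs were found in another way. Let $D_4$ be the $4$-cycle with every edge doubled, and let $\lambda,\lambda'$ be its two pairs of disjoint $2$-cycles. Taniyama-Yasuhara \cite{TY} gave a weight $\delta$ on $D_4$ with
\begin{equation}\label{d4}
|\alpha_\delta(f)|=|\lk(f(\lambda))\,\lk(f(\lambda'))|\qquad(f\in\SE(D_4)),
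\end{equation}
and Foisy \cite{F} proved and applied the version modulo two. We call a graph {\it intrinsically $D_4$} if each of its embeddings has a $D_4$ minor on which both linking numbers are nonzero. The algorithm of Miller-Naimi \cite{MN} tests the corresponding property modulo two. With it, Mattman-Pavelescu \cite{MP} verified that all $3028$ graphs in their list of obstructions to knotless embedding are intrinsically $D_4$. In such an argument the $D_4$ minor varies with the embedding, so no single formula results.

The aim of this paper is to treat Conway-Gordon type formulae for all graphs at once. We need some terminology. A {\it model} of a graph $H$ in $G$ consists of disjoint trees in $G$, one for each vertex of $H$, and further edges of $G$, one for each edge of $H$, joining the corresponding trees. Contracting the trees turns an embedding of $G$ into an embedding of $H$. Cycles of $H$ lift injectively to cycles of $G$, and lifting preserves knot types and linking numbers. Thus a weight on $H$ {\it lifts} to a weight on $G$, extended by zero.

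Let $\cK=\cK(G)$ be the finite set of all models of $K_5$ and $K_{3,3}$ in $G$. For $K\in\cK$, let $\cL_K(f)$ be the {\it Simon invariant} of the induced embedding of $K_5$ or $K_{3,3}$. This is an odd integer, whose definition is recalled in Section 2. Give $K_5$ or $K_{3,3}$ the weight which is $1$ on Hamiltonian cycles, $-1$ on $4$-cycles and $0$ on $3$-cycles. Motohashi-Taniyama \cite{MT} proved that the corresponding sum equals $(\cL^2-1)/8$, where $\cL$ is the Simon invariant. Let $\kappa$ be the sum of the lifts of these weights over all $K\in\cK$. Then
\begin{equation}\label{kappa}
8\alpha_\kappa(f)=\sum_{K\in\cK}\left(\cL_K(f)^2-1\right)\ \ge\ 0 .
\end{equation}

A {\it separation} of $G$ is a pair of edge-disjoint subgraphs with union $G$, and its {\it order} is the number of their common vertices. We call $G$ {\it internally $4$-connected} if it is simple and $3$-connected, and has no separation of order three with at least four edges on each side. Two embeddings are {\it delta equivalent} if they are related by delta moves \cite{MuN} and ambient isotopies. Our main theorem is the following.

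\begin{Theorem}\label{main}
Let $G$ be an internally $4$-connected nonplanar graph.
\begin{enumerate}
\item For each pair $\lambda$ of disjoint oriented cycles there are integers $m_K$ such that for every $f\in\SE(G)$,
\[
2\,\lk(f(\lambda))=\sum_{K\in\cK}m_K\,\cL_K(f).
\]
\item There is a positive constant $c$, depending only on $G$, such that for every $f\in\SE(G)$,
\[
c\sum_{\gamma\in\Gamma(G)}\kappa(\gamma)\,a_2(f(\gamma))\ \ge\ \sum_{\lambda\in\Gamma^{(2)}(G)}\lk(f(\lambda))^2-c .
\]
\item Two embeddings of $G$ are delta equivalent if and only if all their invariants $\cL_K$ agree. In particular, $G$ has only finitely many knotless embeddings up to delta equivalence.
\end{enumerate}
\end{Theorem}

We prove Theorem \ref{main} in Section 2. Part (3) is a counterpart for arbitrary embeddings of the theorem of Robertson-Seymour-Thomas \cite{RST} that a flat embedding is determined by its Kuratowski subgraphs. The closest earlier results are those of Shinjo-Taniyama \cite{ST}, where linking numbers and Simon invariants together give the classification, and of van der Holst-Norine-Thomas \cite{HNT}, where in a Kuratowski-connected graph all but one of the Kuratowski $2$-cycles are eliminated in favor of pairs of cycles. Here we eliminate the pairs of cycles. For $K_6$, a relation between the two kinds of invariant appears in Nikkuni \cite{N09}.

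\begin{Remark}\label{sharp}
Both hypotheses are needed. A planar graph with two disjoint cycles lies in an annulus in which both cycles are essential. Embed the annulus with an unknotted core and $n$ full twists. Then every cycle is unknotted, while the two cycles have linking number $\pm n$. So no weight satisfies an inequality as in (2). The same holds for some $3$-connected nonplanar graphs: glue a twisted hexagonal prism to a knotless $K_{3,3}$ at a vertex of each, as in Section 4.
\end{Remark}

The applications have no connectivity hypothesis. The first determines exactly when an inequality like that of Hashimoto-Nikkuni exists.

\begin{Theorem}\label{alt}
For every graph $G$, exactly one of the following holds.
\begin{enumerate}
\item There is a weight $\omega$ such that $\alpha_\omega(f)\ge1$ for every $f\in\SE(G)$.
\item There is a nonempty finite list $g_1,\ldots,g_m\in\SE(G)$ such that $\sum_{i=1}^m a_2(g_i(\gamma))=0$ for every $\gamma\in\Gamma(G)$.
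\end{enumerate}
\end{Theorem}

Call a weight $\omega$ {\it invariant} if $\alpha_\omega$ is unchanged by delta moves. The weights in Theorem \ref{known} (2), (\ref{d4}) and (\ref{kappa}) are of this kind. The second application says that an argument which chooses such a weight case by case can always be replaced by one formula.

\begin{Theorem}\label{single}
For every graph $G$, the following are equivalent.
\begin{enumerate}
\item For every $f\in\SE(G)$ there is an invariant weight $\omega$ with $\alpha_\omega(f)\ne0$.
\item There is an invariant weight $\omega$ with $\alpha_\omega(f)\neq0$ for every $f\in\SE(G)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
If $G$ is intrinsically $D_4$, then there is a map $\omega:\Gamma(G)\to\Z$ such that for every $f\in\SE(G)$,
\[
\sum_{\gamma\in\Gamma(G)}\omega(\gamma)\,a_2(f(\gamma))\neq0 .
\]
In particular, this holds for all $3028$ graphs of \cite{MP} and for every graph having one of them as a minor.
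\end{Corollary}

The third application is algorithmic. The vanishing of $a_2$ on all cycles is a system of quadratic Diophantine equations, and Theorem \ref{main} allows us to solve it.

\begin{Theorem}\label{algo}
There are explicit algorithms which, given a graph $G$, decide
\begin{enumerate}
\item whether every embedding of $G$ contains a knot with $a_2\ne0$,
\item whether the conditions of Theorem \ref{single} hold,
\item which alternative of Theorem \ref{alt} holds.
\end{enumerate}
\end{Theorem}

Section 3 deals with the internally $4$-connected case of these results, and Section 4 completes the proofs.

\begin{Remark}
Foisy asked whether every intrinsically knotted graph is intrinsically $D_4$ modulo two, and Naimi asked the intermediate questions involving $a_2$; see \cite{MP} and \cite[Question 1]{Nai}. We do not settle these questions. Theorem \ref{algo} (1) decides intrinsic knottedness only if that property is always detected by $a_2$. We also do not know whether ``$\neq0$'' in Corollary \ref{cor} can always be improved to ``$\ge1$''.
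\end{Remark}

\section{Conway-Gordon type inequality for internally $4$-connected graphs}

We first recall the Simon invariant \cite{T}. Orient the edges of $K_5$ or $K_{3,3}$. The edges disjoint from a given edge $e$ form a cycle. There are signs $\varepsilon(e,e')=\varepsilon(e',e)$, defined for disjoint edges and fixed from now on, such that for each $e$ the chain $\sum_{e'}\varepsilon(e,e')e'$ is this cycle with an orientation. In a diagram of an embedding, let $\ell(e,e')$ be the sum of the signs of the crossings between $e$ and $e'$. Then
\[
\cL=\sum_{\{e,e'\}}\varepsilon(e,e')\,\ell(e,e')
\]
is an odd integer which does not depend on the diagram. We use two known theorems.

\begin{Theorem}\label{class}
{\rm (Motohashi-Taniyama \cite{MT}, Shinjo-Taniyama \cite{ST})}
Two embeddings of a graph are delta equivalent if and only if they have the same linking number on each pair of disjoint oriented cycles and the same Simon invariant on each subgraph homeomorphic to $K_5$ or $K_{3,3}$.
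\end{Theorem}

Let $C$ be a cycle of $G$. A {\it cross} on $C$ is a pair of disjoint paths which meet $C$ exactly in their ends, the four ends alternating on $C$. A {\it tripod} on $C$ consists of three internally disjoint paths between two vertices outside $C$, an interior vertex $x_i$ on each, and three disjoint, possibly trivial, paths from $x_1,x_2,x_3$ to $C$. The last three paths meet the first three only in the $x_i$, and their final vertices are the only vertices of the tripod on $C$.

\begin{Theorem}\label{rs}
{\rm (Robertson-Seymour \cite[(2.4)]{RS})}
In a $3$-connected nonplanar graph there is a cross or a tripod on every cycle.
\end{Theorem}

For the rest of this section, $G$ is internally $4$-connected and nonplanar. Say that a pair $(C,D)$ of disjoint cycles is {\it controlled} if it satisfies the conclusion of Theorem \ref{main} (1). The linking number is additive. Hence $(C,D)$ is controlled if $D$ is a sum, as an integral $1$-cycle, of cycles $D_i$ disjoint from $C$ such that each $(C,D_i)$ is controlled. The same holds with the roles of $C$ and $D$ exchanged.

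Two sets $N_1,N_2\subset V(C)$ {\it overlap} if they have three common elements, or if there are distinct vertices $c_1,c_2,c_3,c_4$, in this order on $C$, with $c_1,c_3\in N_1$ and $c_2,c_4\in N_2$. We need the following elementary fact.
\begin{itemize}
\item[$(*)$] If $|N_1|\ge2$ and $N_1,N_2$ do not overlap, then $N_2$ lies in one of the closed arcs into which $N_1$ divides $C$.
\end{itemize}
Indeed, if $N_2$ has an element interior to one of these arcs, then any element outside that arc gives an overlap. If $N_2\subset N_1$, then $N_2$ has at most two elements, and two such elements must be consecutive in $N_1$.

For a vertex set $P$ disjoint from $C$, let $N(P)$ be the set of its neighbors on $C$. A vertex set is {\it connected} if it induces a connected subgraph.

\begin{Lemma}\label{l1}
Let $P,Q$ be disjoint connected subsets of $V(G)\setminus V(C)$ such that $N(P)$ and $N(Q)$ overlap. Let $D$ be a cycle consisting of a path in $P$, a path in $Q$, and two edges $e_1,e_2$ from $P$ to $Q$. Then $(C,D)$ is controlled.
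\end{Lemma}

\begin{proof}
Extend the two paths, which may be trivial, to spanning trees of $P$ and $Q$, and contract these trees to vertices $p$ and $q$. Divide $C$ into four or three disjoint paths, each containing one of the vertices that exhibit the overlap, and contract them too. After deleting surplus edges, we obtain $K_{3,3}$ or $K_5$ with the edge $pq$ doubled to $e_1,e_2$. The cycle disjoint from $pq$ lifts to $C$, and $e_1\cup e_2$ lifts to $D$.

Let $K,K'\in\cK$ be the two models which use $e_1$ and $e_2$ respectively and are otherwise identical. For $f\in\SE(G)$, take one diagram of the contracted graph containing both edges. Only the terms involving $pq$ differ, so
\[
\cL_K(f)-\cL_{K'}(f)=\sum_{e'}\varepsilon(pq,e')\bigl(\ell(e_1,e')-\ell(e_2,e')\bigr)=\pm2\,\lk(f(C),f(D)).
\]
The sign does not depend on $f$.
\end{proof}

A cycle $C$ is {\it peripheral} if it has no chord and $G-V(C)$ is connected.

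\begin{Lemma}\label{l2}
Let $C$ be a peripheral cycle and $B$ a block of $A=G-V(C)$ which contains a cycle. Then $V(A)$ has a partition into connected sets $P,Q$, both meeting $B$, such that $N(P)$ and $N(Q)$ overlap.
\end{Lemma}

\begin{proof}
Suppose first that $A\ne B$. Then $B$ contains a cut vertex $b$ of $A$. Let $Q$ be the vertex set of the component of $A-b$ containing $B-b$, and put $P=V(A)\setminus Q$. Both sets are connected and meet $B$. The set $\{b\}\cup N(P)$ separates the nonempty set $P\setminus\{b\}$ from $Q$, so $|N(P)|\ge2$.

Assume that $N(P)$ and $N(Q)$ do not overlap. By $(*)$, two vertices $u,v$ divide $C$ into closed arcs $I\supset N(P)$ and $J\supset N(Q)$. Let $G_2$ consist of $J$ and all edges with an end in $Q$, and let $G_1$ consist of the remaining edges. Since $C$ has no chord, this is a separation whose common vertices are $u,v,b$. Now $G_1$ contains an edge of $I$ and at least three edges at a vertex of $P\setminus\{b\}$, while $G_2$ contains an edge of $J$ and at least three edges at a vertex of $Q$. This contradicts internal $4$-connectivity.

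Now suppose that $A=B$. It suffices to find disjoint connected sets $P,Q\subset V(A)$ for which $N(P)$ and $N(Q)$ overlap, because they extend to a partition of the connected graph $A$ into two connected sets. If there is a cross on $C$, then the interiors of its paths will do; they are nonempty since $C$ has no chord. So assume that there is no cross.

By Theorem \ref{rs} there is a tripod. Hence there are disjoint connected sets $P,Q,X_1,X_2,X_3$ such that $P,Q\subset V(A)$, each $X_i$ meets $C$ in exactly one vertex $c_i$, and both $P$ and $Q$ are adjacent to every $X_i$. Choose them with $|X_1|+|X_2|+|X_3|$ minimum and, subject to this, with $P\cup Q$ maximal.

By maximality, a vertex of $A\setminus(P\cup Q)$ adjacent to $P\cup Q$ lies in some $X_i$. No vertex $c\neq c_1,c_2,c_3$ of $C$ is adjacent to $P\cup Q$. Otherwise we may suppose that $c$ is adjacent to $P$ and that $c_1,c,c_2,c_3$ occur in this order. Then a path from $c$ to $c_3$ through $P\cup X_3$ and a path from $c_1$ to $c_2$ through $X_1\cup Q\cup X_2$ form a cross.

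If $|X_i|=1$, put $x_i=c_i$. Otherwise let $x_i\neq c_i$ be a leaf of a spanning tree of $X_i$. If $X_i\setminus\{x_i\}$ were adjacent to both $P$ and $Q$, we could discard $x_i$. If it were adjacent only to $P$, then $x_i$ would be adjacent to $Q$, and we could move $x_i$ into $Q$. The same applies with $P$ and $Q$ exchanged. By minimality, $x_i$ is therefore the only vertex of $X_i$ adjacent to $P\cup Q$.

Thus the edges with an end in $P\cup Q$ form one side of a separation with common vertices $x_1,x_2,x_3$. This side has at least six edges. If some $|X_i|\ge2$, then the other side contains the edges of $C$ and an edge inside $X_i$, which is impossible. So $X_i=\{c_i\}$ for all $i$, and $N(P)$ and $N(Q)$ have three common elements.
\end{proof}

\begin{Lemma}\label{l3}
If $C$ is peripheral, then $(C,D)$ is controlled for every cycle $D$ disjoint from $C$.
\end{Lemma}

\begin{proof}
Let $B$ be the block of $A=G-V(C)$ containing $D$, and take $P,Q$ from Lemma \ref{l2}. Join spanning trees of $P$ and $Q$ by an edge to get a spanning tree of $A$. Then $D$ is a sum of the fundamental cycles of its non-tree edges, and these cycles lie in $B$. Each of them either has the form in Lemma \ref{l1} or lies within $P$ or within $Q$.

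By symmetry it remains to treat a cycle $Z$ of $B$ within $P$. Since $B$ is $2$-connected and meets $Q$, there are two paths from distinct vertices of $Z$ to a vertex of $Q$, disjoint except for that vertex and meeting $Z$ only initially. Stop each at its first vertex in $Q$, and join these vertices by a path in $Q$. This gives a path $R$ which meets $Z$ exactly in its two ends. The two cycles formed by $R$ and an arc of $Z$ have the form in Lemma \ref{l1}, and $Z$ is their difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We reduce to Lemma \ref{l3} by Tutte's method of enlarging a bridge \cite{Tu}. Fix $D$. For a cycle $C$ disjoint from $D$, let $W$ be the vertex set of the component of $G-V(C)$ containing $D$. We use downward induction on $|W|$, and may assume that $C$ is not peripheral. By $3$-connectivity, $|N(W)|\ge3$. Call the chords of $C$ and the components of $G-V(C)$ other than $W$ the {\it other bridges}. There is at least one. The {\it feet} of such a bridge are its ends or its neighbors on $C$, respectively.

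We claim that the feet of some other bridge overlap $N(W)$. If not, then by $(*)$ each has all its feet in one of the arcs into which $N(W)$ divides $C$. Take one of these bridges and its arc $I$. If $I$ has an interior vertex, then the ends of $I$ separate this vertex from $W$. If $I$ is a single edge, then the bridge is not a chord because $G$ is simple, and the ends of $I$ separate it from $W$. Both cases contradict $3$-connectivity.

If the overlap is of the alternating kind, the bridge gives a path whose ends separate two vertices of $N(W)$ on $C$. This path splits $C$ into a sum of two cycles. If the overlap consists of three common vertices, the bridge gives a subdivided $K_{1,3}$ with these vertices as leaves, which splits $C$ into a sum of three cycles. In both cases each new cycle avoids $W$ and a vertex of $N(W)$, so the component containing $D$ becomes larger. By induction and additivity, $(C,D)$ is controlled.

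(2) By (1) and the Cauchy-Schwarz inequality, there is a constant $c_0>0$ with
\[
\sum_{\lambda\in\Gamma^{(2)}(G)}\lk(f(\lambda))^2\le c_0\sum_{K\in\cK}\cL_K(f)^2=c_0\bigl(8\alpha_\kappa(f)+|\cK|\bigr).
\]
As $\alpha_\kappa(f)\ge0$, we may take $c=c_0\max(8,|\cK|)$.

(3) Delta equivalence passes to minors of any graph. Indeed, deleting one of the three strands turns a delta move into an isotopy. Contracting an edge replaces it by parallel strands, and a delta move on three bundles of parallel strands is a sequence of ordinary delta moves. So delta equivalent embeddings have the same $\cL_K$. Conversely, if all $\cL_K$ agree, then so do all linking numbers by (1), and Theorem \ref{class} applies. Finally, (\ref{kappa}) shows that a knotless embedding has $\cL_K=\pm1$ for every $K$.
\end{proof}

\section{Delta moves and invariant weights}

For any graph $G$ and $f\in\SE(G)$, let $a(f)\in\Z^{\Gamma(G)}$ be the vector with entries $a_2(f(\gamma))$. Let $T\subset\Z^{\Gamma(G)}$ be the subgroup generated by all differences $a(f')-a(f)$, where $f'$ is obtained from $f$ by one delta move. Write $T_\Q$ for its rational span. A weight is invariant exactly when it annihilates $T$. The idea of the next lemma comes from \cite{MT,TY}.

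\begin{Lemma}\label{delta}
A finite generating set of $T$ can be computed from $G$. For every $f\in\SE(G)$, the vectors $a(f')$ with $f'$ delta equivalent to $f$ form the whole coset $a(f)+T$.
\end{Lemma}

\begin{proof}
Consider a delta move on a knot, performed in a ball. A crossing change outside the ball alters $a_2$ by plus or minus the linking number of the smoothed link, and the delta move preserves that linking number. So the change in $a_2$ caused by the delta move is unaffected by crossing changes outside the ball. It therefore depends only on how the knot connects the ends of the three strands.

It follows that $a(f')-a(f)$ depends only on the {\it site} of the move. By this we mean the three subarcs of edges involved, together with their identification with the strands of the standard tangle, up to isotopy of the abstract graph. There are finitely many sites. Each occurs in every embedding, since we can pull the three subarcs into a ball. Computing one example for each site gives generators of $T$. The inverse of a delta move is a delta move, so any integral combination of these generators can be realized from any embedding.
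\end{proof}

For the rest of this section, $G$ is again internally $4$-connected and nonplanar. Put $\cL(f)=(\cL_K(f))_{K\in\cK}$. Fix a diagram of $G$ which has, for each unordered pair of edges, equal or not, a small disk crossed by two parallel strands of these edges. For an integer vector $x$ indexed by the pairs, let $f_x$ be obtained by inserting the prescribed numbers of full twists in the disks.

\begin{Lemma}\label{poly}
\begin{enumerate}
\item The map $x\mapsto\cL(f_x)$ is affine, and every embedding of $G$ is delta equivalent to some $f_x$.
\item For each invariant weight $\omega$, the sum $\alpha_\omega(f)$ is a polynomial of degree at most two in $\cL(f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Contracting the trees of a model replaces their edges by bundles of parallel strands, in a way determined by the model. So a crossing change alters $\cL$ by a vector depending only on the two edges and the sign of the crossing. Adding a full twist is such a crossing change, which proves the first assertion. Any $f$ is obtained from $f_0$ by crossing changes and isotopy. Hence $\cL(f)=\cL(f_x)$ for some $x$, and Theorem \ref{main} (3) applies.

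(2) Since $a_2$ is a Vassiliev invariant of order two, all third differences of $F(x)=\alpha_\omega(f_x)$ vanish. So $F$ is a polynomial of degree at most two. Write $\cL(f_x)=y_0+Ux$. If $z$ is an integer vector with $Uz=0$, then $F(x+z)=F(x)$ by Theorem \ref{main} (3). Being a polynomial, $F$ is constant in every direction of $\ker U$, and so it is a polynomial of degree at most two in $Ux$. Now apply (1).
\end{proof}

By (\ref{kappa}) and Theorem \ref{main} (3), the weight $\kappa$ is invariant, and only finitely many delta equivalence classes have $\alpha_\kappa=0$. Let $h_1,\ldots,h_r$ represent these classes, where possibly $r=0$. The representatives can be computed: for each $y\in\{1,-1\}^{\cK}$, solve the linear system $\cL(f_x)=y$ over $\Z$. The next lemma shows that only these classes matter.

\begin{Lemma}\label{dom}
For each invariant weight $\omega_0$ there is an invariant weight $\omega$ such that $\alpha_\omega(h_i)=\alpha_{\omega_0}(h_i)$ for all $i$, and $\alpha_\omega(f)\ge1$ for every $f$ which is not delta equivalent to any $h_i$.
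\end{Lemma}

\begin{proof}
By Lemma \ref{poly} (2), and since each $\cL_K$ is odd, there is a constant $c_1$ with
\[
|\alpha_{\omega_0}(f)|\le c_1\sum_{K\in\cK}\cL_K(f)^2=c_1\bigl(8\alpha_\kappa(f)+|\cK|\bigr).
\]
Outside the classes of the $h_i$ we have $\alpha_\kappa(f)\ge1$. So $\omega=\omega_0+M\kappa$ has the required properties for any integer $M>c_1(8+|\cK|)$.
\end{proof}

We introduce three classes of graphs:
\begin{itemize}
\item $\cC_1$ consists of the graphs having an embedding $f$ with $a(f)=0$;
\item $\cC_2$ consists of the graphs having an embedding on which $\alpha_\omega$ vanishes for every invariant weight $\omega$, that is, with $a(f)\in T_\Q$;
\item $\cC_3$ consists of the graphs satisfying Theorem \ref{alt} (2).
\end{itemize}

\begin{Proposition}\label{four}
For an internally $4$-connected nonplanar graph $G$, membership in each $\cC_j$ is decidable. If $G\notin\cC_2$, then there is an invariant weight $\omega$ such that $\alpha_\omega$ never vanishes. If $G\notin\cC_3$, then there is a weight $\omega$ with $\alpha_\omega\ge1$ on $\SE(G)$.
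\end{Proposition}

\begin{proof}
Let $v_i$ be the image of $a(h_i)$ in $V=\Q^{\Gamma(G)}/T_\Q$. An embedding with $a(f)\in T_\Q$ has $\alpha_\kappa(f)=0$. So by Lemma \ref{delta}, $G\in\cC_1$ if and only if some $a(h_i)\in T$, and $G\in\cC_2$ if and only if some $v_i=0$. Both conditions are decidable.

If all $v_i\ne0$, then some linear form on $V$ is nonzero on all of them. Clearing denominators gives an invariant weight $\omega_0$ with $\alpha_{\omega_0}(h_i)\ne0$ for all $i$. Lemma \ref{dom} then gives the required $\omega$.

Suppose that $0$ lies in the convex hull of the $v_i$. After clearing denominators, $\sum n_i\,a(h_i)\in T$ for some nonnegative integers $n_i$, not all zero. List each $h_i$ exactly $n_i$ times. By Lemma \ref{delta} we can change one member of the list by delta moves so that the sum becomes zero. Thus $G\in\cC_3$.

If $0$ does not lie in this convex hull, then some rational linear form is positive on all $v_i$. Clearing denominators and applying Lemma \ref{dom} gives a weight with $\alpha_\omega\ge1$, and this excludes $G\in\cC_3$. Linear programming decides which case occurs.
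\end{proof}

\section{Separations and Conway-Gordon type formulae}

In this section we remove the connectivity hypothesis. Each $\cC_j$ contains all planar graphs, and membership is unaffected by subdividing edges or deleting vertices of degree at most one. Each $\cC_j$ is also closed under taking minors, by passing to the induced embeddings. For $\cC_2$ we use here that an invariant weight on a minor lifts to an invariant weight, because delta equivalence passes to minors.

For a separation $(G_1,G_2)$ of a graph $G$, let $G_i^+$ be obtained from $G_i$ by adding a new vertex adjacent to the common vertices of $G_1$ and $G_2$. The gluing below is the familiar one; it is used for knotless embeddings in \cite{MP}.

\begin{Lemma}\label{glue}
If the separation has order at most three and $G_1^+,G_2^+\in\cC_j$, then $G\in\cC_j$.
\end{Lemma}

\begin{proof}
Form $\widetilde G$ from disjoint copies of $G_1$ and $G_2$ by joining the two copies of each common vertex by an edge. Since $G$ is a minor of $\widetilde G$, it suffices to show that $\widetilde G\in\cC_j$.

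Given $g_i\in\SE(G_i^+)$, remove a small open ball around each new vertex. Glue the two remaining balls along their boundaries, matching the ends of corresponding edges. This gives an embedding $g_1\# g_2$ of $\widetilde G$. A cycle $\gamma$ of $\widetilde G$ crosses the gluing sphere twice or not at all. Let $\gamma_i$ be its part on the $i$th side, closed up through the new vertex if necessary. Since $a_2$ is additive under connected sum,
\begin{equation}\label{add}
a_2\bigl((g_1\#g_2)(\gamma)\bigr)=a_2(g_1(\gamma_1))+a_2(g_2(\gamma_2)),
\end{equation}
where a term is zero if $\gamma_i$ is empty. This proves the lemma for $\cC_1$. For $\cC_3$, glue every member of one list to every member of the other and sum (\ref{add}).

For $\cC_2$, let $\omega$ be an invariant weight on $\widetilde G$, and put $\omega_i(\beta)=\sum_{\gamma_i=\beta}\omega(\gamma)$ for $\beta\in\Gamma(G_i^+)$. By (\ref{add}),
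\[
\alpha_\omega(g_1\#g_2)=\alpha_{\omega_1}(g_1)+\alpha_{\omega_2}(g_2)
\]
for all $g_1,g_2$. A delta move on $g_i$ gives a delta move on $g_1\#g_2$, so $\omega_1$ and $\omega_2$ are invariant. If $g_1$ and $g_2$ exhibit membership in $\cC_2$, then the right side is zero for every such $\omega$.
\end{proof}

\begin{Lemma}\label{minor}
A graph lies outside $\cC_j$ if and only if it has an internally $4$-connected nonplanar minor outside $\cC_j$.
\end{Lemma}

\begin{proof}
One direction follows from closure under minors. For the other, let $H$ be minor-minimal outside $\cC_j$. Then $H$ is nonplanar and has minimum degree at least three.

Suppose that $H$ has a loop or two parallel edges. Take these as one side $H_2$ of a separation. Then $H_2^+$ is planar, and $H_1^+$ is a proper minor of $H$ up to a pendant edge or a subdivision. This contradicts Lemma \ref{glue}, so $H$ is simple. If $H$ is not $3$-connected, a vertex cut of minimum size gives a separation for which both $H_i^+$ are proper minors in the same sense. This is again a contradiction.

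Finally, let $(H_1,H_2)$ be a separation of order three with at least four edges on each side. As $H$ is simple, each side has a vertex outside the cut. A component of $H_2$ minus the cut is adjacent to all three vertices of the cut. Contracting it and deleting surplus edges and vertices shows that $H_1^+$ is a minor of $H$. It is a proper minor because $H_2$ has at least four edges. The same holds for $H_2^+$, contrary to Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{alt} and \ref{single}]
The two alternatives of Theorem \ref{alt} exclude each other, as we see by summing $\alpha_\omega$ over the list. If (2) fails, then $G\notin\cC_3$. By Lemma \ref{minor} and Proposition \ref{four}, some minor of $G$ has a weight with $\alpha_\omega\ge1$. Its lift to $G$ satisfies (1).

In Theorem \ref{single}, (2) clearly implies (1), and (1) says that $G\notin\cC_2$. By the same two results, some minor of $G$ then has an invariant weight whose sum never vanishes. Its lift satisfies (2).
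\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (\ref{d4}), $|\alpha_\delta|$ is constant on each delta equivalence class. By Lemma \ref{delta}, the values of $\alpha_\delta$ on such a class form a coset of a subgroup of $\Z$. This subgroup must be zero, so $\delta$ is invariant. Hence so is its lift along any model of $D_4$ in $G$. Thus an intrinsically $D_4$ graph satisfies Theorem \ref{single} (1), and therefore (2). The resulting weight lifts to every graph having $G$ as a minor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
The three problems are to decide membership in $\cC_1$, $\cC_2$ and $\cC_3$, respectively. List the internally $4$-connected nonplanar minors of $G$ and apply Proposition \ref{four} to each of them. By Lemma \ref{minor}, $G\in\cC_j$ if and only if all of them belong to $\cC_j$.
\end{proof}

\begin{Remark}
For an internally $4$-connected nonplanar graph, one can also decide whether a given vector $b\in\Z^{\Gamma(G)}$ equals $a(f)$ for some embedding $f$. Indeed, $b$ determines $\alpha_\kappa(f)$, so (\ref{kappa}) leaves only finitely many possibilities for $\cL(f)$. Each of them can be tested by Lemmas \ref{poly} (1) and \ref{delta}.
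\end{Remark}

\end{document}
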